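\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Hyp}{{\mathbb H}^3}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Cannon-Thurston Maps for Pared Manifolds Without Ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Mj: a bounded geometry hyperbolic structure on a pared manifold with incompressible boundary admits a Cannon-Thurston map, and its limit set is locally connected. For surface groups we push geodesics of $\Hyp$ down into the Cayley graph, and then cut the graph along points or closed geodesics. The general case follows by summing a series. Accidental parabolics do not form a separate case.
\end{abstract}

\maketitle

\tableofcontents

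\section{Introduction}

The purpose of this paper is to give a short proof of the following theorem of Mj \cite{Mj09}. Conventions are recalled in Section \ref{prelim}.

\smallskip

{\bf Theorem \ref{main}:} {\it Let $(M,P)$ be a pared manifold such that every component of $\partial_0M=\partial M-P$ is incompressible. Let $N^h\in H(M,P)$ have bounded geometry, and let $M_{gf}$ be a geometrically finite structure on $(M,P)$. Then $i:\widetilde{M_{gf}}\to\widetilde{N^h}$ has a continuous extension $\hat i:\widehat{M_{gf}}\to\widehat{N^h}$, and the limit set of $N^h$ is locally connected.}

\smallskip

Cusps of both ranks and accidental parabolics are allowed. The geometrically infinite cases known before \cite{Mj09} include:
\begin{enumerate}
\item fiber groups of closed fibered manifolds (Cannon and Thurston \cite{CT});
\item closed surface groups without parabolics (Minsky \cite{Min94});
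\item freely indecomposable groups without parabolics (Mitra \cite{Mit}, Klarreich \cite{Kl});
\item punctured surface groups (Bowditch \cite{Bow07}; see also McMullen \cite{McM}).
\end{enumerate}

The proof in \cite{Mj09} models the universal cover on a tree of spaces. It builds a `ladder' over each geodesic of $\widetilde{M_{gf}}$, retracts the ambient space onto the ladder, and compares the ways in which several kinds of quasigeodesics cross horoballs. Parts of this have since been streamlined. Surface groups are treated in \cite{Mj10}, and Mj and Pal \cite{MP} treat manifolds without accidental parabolics; both papers use ladders. Das and Mj \cite{DM}, extending \cite{Kl}, give a shorter passage from surface groups to pared manifolds by means of relative quasiconvexity and electro-ambient quasigeodesics. With the help of the Minsky model, the hypotheses of bounded geometry and incompressibility were eventually removed \cite{Mj14,DM,Mj17}.

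We work in the opposite direction to the ladder construction: we begin with a geodesic of $\Hyp$ and bring it down to the group. The path we obtain need not be efficient in any sense, so we never have to show that a path is a quasigeodesic. No model manifold, Teichm\"uller theory or bounded horoball penetration is needed. What we quote are classical results on ends of hyperbolic manifolds, on incompressible surfaces and on geometrically finite groups. They are stated in Section \ref{prelim}.

Several ideas are borrowed. Proving continuity by cutting off small neighborhoods goes back to \cite{CT}. Separation arguments also appear in the work of Miyachi \cite{Miy} and Frankel \cite{Fr}, and lifts of a filling closed geodesic serve as cuts in \cite{LMS}. Proposition \ref{paths} is an analogue of Sierpi\'nski's Property S, and we use it as in the classical theory of plane domains \cite{Wh}. The summation of Euclidean lengths comes from Floyd \cite{Fl}, and Lemma \ref{ac} is a relative form of Cannon's almost convexity \cite{Cn}. Coning off the ends, in the manner of Farb \cite{Fa}, is taken from \cite{Kl,DM}, and the Covering Theorem plays a similar role in \cite{DM}.

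\subsection{Punctured Surface Groups: A Sketch}

Let $\Gamma$ be a punctured surface group of bounded geometry, acting on the unit ball with center $o$. Given $a\in\Gamma$, draw the radius from $o$ to $ao$ and divert it around the horoballs. This path may travel far out the ends. We lower it one level at a time until it becomes an edge path in the Cayley graph.

Bounded geometry allows each lowering to move points by a bounded hyperbolic distance. Level $n$ lies at distance at least $2\log n$ from $o$, so the Euclidean cost of lowering it is $O(n^{-2})$. This is summable. It follows that $go$ is close to $ao$ for every vertex $g$ of the edge path that is far from $1$.

Now $\Gamma$ is free, and its Cayley graph is a tree. However much our path wanders, it passes through every prefix of $a$. So all words with a given long prefix $g$ send $o$ close to $go$. This says that the orbit map extends continuously to the boundary of the tree.

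\subsection{Outline of the paper}

Section \ref{prelim} collects the facts we quote. Section \ref{ends} shows that a level can be lowered at bounded cost; this is the only use of bounded geometry. Section \ref{constr} carries out the above sketch for all surface groups. In Section \ref{proof} we cut a geodesic of $\widetilde{M_{gf}}$ into pieces, each associated with one end or one cusp, and add up their contributions. Section \ref{conseq} contains some remarks.

\section{Preliminaries}\label{prelim}

We use the ball model of $\Hyp$, with center $o$ and hyperbolic metric $d$. The symbols $|x-x'|$ and $\diam$ always refer to the Euclidean metric. Put
\[
\delta(x)=1-|x|=\frac{2}{1+e^{d(o,x)}}.
\]
The letter $C$ denotes a positive constant that may change from line to line.

\begin{lemma}\label{ball}
\begin{enumerate}
\item If $d(x,x')\le c$, then $\delta(x')\le e^c\delta(x)$ and $|x-x'|\le e^c\delta(x)$.
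\item A geodesic at distance at least $r$ from $o$ has Euclidean length at most $2\pi e^{-r}$.
\item If $x$ is within distance $c$ of a horoball that is based at $\zeta$ and misses $o$, then $|x-\zeta|^2\le 2e^c\delta(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Euclidean length element is $ds/(1+\cosh d(o,x))\le\delta(x)\,ds$, and $\log\delta$ is $1$-Lipschitz. This gives (1). For (2), use $\cosh d(o,x)\ge\cosh r\cosh s$, with $s$ measured from the point closest to $o$. For (3), the Busemann function $\log\bigl(|x-\zeta|^2/(1-|x|^2)\bigr)$ is at most $c$ at $x$.
\end{proof}

Kleinian groups will be finitely generated, torsion-free and non-elementary, and will preserve orientation. Nothing is lost: the elementary case of the theorem is trivial, and passing to the orientation cover does not change its conclusion.

Let $N^h=\Hyp/\Gamma$. It has {\bf bounded geometry} if the lengths of its closed geodesics have a positive lower bound. This property passes to covers. Choose an invariant family of open horoballs, one at each parabolic point, at distance more than $1$ from each other and from $o$. Their images are the finitely many {\bf cusps}. Let $N$ be $N^h$ minus its cusps. Write $d_N$ for the path metric on $N$ and on its preimage $\widetilde N\subset\Hyp$, and $B_N(x,r)$ for open balls in $N$. A geodesic segment of length $\ell$ crossing a horoball can be replaced by a straight segment of length $2\sinh(\ell/2)$ on the horosphere. As $\sinh$ is superadditive,
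\begin{equation}\label{log}
d_N(x,x')\le 2\sinh\bigl(d(x,x')/2\bigr)\le e^{d(x,x')/2}\qquad(x,x'\in\widetilde N).
\end{equation}

For a pared manifold $(M,P)$, the set $H(M,P)$ consists of the complete hyperbolic structures on the interior of $M$ whose cusps correspond exactly to the components of $P$. As in \cite{Mj09}, $M_{gf}$ stands for the convex core of a geometrically finite such structure. The map $i$ is the equivariant lift of a proper map $M_{gf}\to N^h$ that respects the markings and takes cusps into cusps. A hat denotes closure in the closed ball.

By a {\bf surface group} we mean a Kleinian group isomorphic to $\pi_1(S)$, for a compact orientable surface $S$, in which the boundary curves (if any) are parabolic. Other parabolics are permitted. Call $\Gamma$ {\bf indecomposable} if, for each non-trivial splitting $\Gamma=A*B$, some parabolic is conjugate into neither factor. Surface groups are indecomposable, and so are the groups in $H(M,P)$ when $\partial_0M$ is incompressible \cite{Bon}.

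\begin{theorem}[Bonahon \cite{Bon}]\label{tame}
If $\Gamma$ is indecomposable, then $N$ is the union of a compact core $K$ and finitely many disjoint {\bf ends} $E\cong S\times[0,\infty)$. Here $S\times\{0\}=E\cap K$ is a compact incompressible surface of negative Euler characteristic, and $\partial S\times[0,\infty)=E\cap\partial N$.
\end{theorem}

We may enlarge $K$ along the product structures, and we assume that it contains the image $\bar o$ of $o$. An end is {\bf geometrically finite} if it has a neighborhood missing the convex core. It then meets every bounded neighborhood of the convex core in a relatively compact set. The other ends are {\bf degenerate}.

\begin{theorem}[Filling Theorem \cite{Th,Bon,Ca}]\label{fill}
Suppose in addition that $N^h$ has bounded geometry, and let $E\cong S\times[0,\infty)$ be a degenerate end. There is $D$ such that, for every $x\in E$, the inclusion of $S\times\{0\}$ is homotopic through maps $(S,\partial S)\to(E,E\cap\partial N)$ to a map with image in $B_N(x,D)$.
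\end{theorem}

The usual formulation provides a pleated or simplicial hyperbolic surface near each point far out in $E$, homotopic to a level surface within $E$ and the adjacent parts of the cusps. By bounded geometry its short loops map into the cusps, and so are peripheral. By the area bound, its thick part is then a copy of $S$ of bounded diameter. Retracting this copy to $N$ gives the form stated above.

\begin{theorem}[Covering Theorem \cite{Th,Ca}]\label{cover}
Let $\Gamma'\subset\Gamma$ be indecomposable Kleinian groups, with $\Gamma$ of infinite covolume. Each degenerate end of $\Hyp/\Gamma'$ has a neighborhood on which the projection to $\Hyp/\Gamma$ is finite-to-one. If $\Gamma$ is geometrically finite, then so is $\Gamma'$.
\end{theorem}

\begin{theorem}[Freedman, Hass and Scott \cite{FHS}; see also \cite{Bon,CM}]\label{fhs}
Let $F$ be a closed orientable surface of genus at least two, and $f:F\to F\times\mathbb R$ a homotopy equivalence. Every neighborhood of $f(F)$ contains an embedded closed surface whose inclusion into $F\times\mathbb R$ is a homotopy equivalence.
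\end{theorem}

\begin{theorem}\label{gf}
Let $\Gamma$ be a geometrically finite Kleinian group.
\begin{enumerate}
\item {\rm (Floyd \cite{Fl})} If $\Gamma$ is a surface group, with Gromov boundary $\partial\Gamma$, then the orbit map extends continuously to $\Gamma\cup\partial\Gamma$. The only pairs it identifies are the pairs $h^{\pm\infty}$ with $h$ parabolic.
\item {\rm (Anderson and Maskit \cite{AM})} If the limit set of $\Gamma$ is connected, then it is locally connected.
\end{enumerate}
\end{theorem}

Floyd works with his group completion, which for free groups and closed surface groups is the Gromov compactification.

\section{Ends of Bounded Geometry}\label{ends}

In this section and the next, $\Gamma$ is indecomposable and $N^h=\Hyp/\Gamma$ has bounded geometry. The {\bf height} of $x\in N$, or of any point lying over $x$, is $d_N(\bar o,x)$. For each degenerate end, choose a $d_N$-minimizing ray $\gamma:[0,\infty)\to N$ that starts at $\bar o$ and exits that end. Thus $\gamma(t)$ has height $t$.

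\subsection{A Topological Property of Degenerate Ends}

The following lemma is a weak substitute for the known models of such ends \cite{Min93,Bow13}. We prove it directly.

\begin{lemma}\label{loops}
Let $E$ be a degenerate end, with ray $\gamma$. There is $D$ such that:
\begin{enumerate}
\item Every point of $E$ is at $d_N$-distance less than $D$ from $\gamma$.
\item For every $R$ there is $m$ with the following property. For all large $t$, each loop in $N$ at $\gamma(t)$ of length at most $R$ is homotopic in $N^h$, fixing the base point, to a product of at most $m$ loops of length at most $4D+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W\cong F\times(0,\infty)$ be the double of $S\times(0,\infty)$ along $\partial S\times(0,\infty)$. If $S$ is closed, take $W=S\times(0,\infty)$. Heights on $W$ are defined using the folding map $W\to E$. We regard the tail of $\gamma$ as a line in $W$ running from the lower end to the upper end.

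Let $D$ be as in Theorem \ref{fill}, and let $x\in E$ have large height. Double the map given by that theorem and apply Theorem \ref{fhs}. We get an embedded surface $F_x\subset W$ whose inclusion is a homotopy equivalence and which folds into $B_N(x,D)$. It separates the two ends of $W$, so it meets $\gamma$. After increasing $D$ to account for the remaining compact part of $E$, we have (1).

For (2) we may assume $R\ge D$. Let $t$ be large, and let $\ell$ be a loop of length at most $R$ at $x=\gamma(t)$.

\smallskip\noindent
{\bf Step 1:} {\it The loop $\ell$ is homotopic within $B_N(x,7R)$ to a product of loops of length at most $2D+1$.}

Put $F_\pm=F_{\gamma(t\pm3R)}$. Heights on $F_\pm$ differ from $t\pm3R$ by less than $R$. Following $\gamma$, we see that $x$ is above $F_-$ and below $F_+$. Let $V$ be the component of $W-(F_-\cup F_+)$ containing $x$.

By (1), a point of height $t+5R$ can be joined to $\gamma$ or its mirror image, and thence to the upper end, through points of height greater than $t+4R$. So it lies above $F_+$. Similarly, a point of height $t-5R$ lies below $F_-$. Thus heights on $V$ differ from $t$ by less than $5R$. By (1) again, $V$ folds into $B_N(x,7R)$.

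Let $F'$ be the union of $F_x$ and an arc of $\gamma$ joining it to $x$. It folds into $B_N(x,D)$. Comparing heights shows that $F'$ and $\ell$ lie in $V$. Since $F_\pm$ are disjoint and $\pi_1$-injective, van Kampen's theorem shows that $\pi_1(V)\to\pi_1(W)$ is injective. On the other hand $\pi_1(F')\to\pi_1(W)$ is onto. Hence $\ell$ is homotopic in $V$ to a loop in $F'$. Fold this homotopy into $N$, make the resulting loop rectifiable, cut it into arcs of length at most $1$, and join the division points to $x$.

\smallskip\noindent
{\bf Step 2:} {\it The number of factors can be bounded.}

Otherwise there are such loops $\ell_k$, based at points $x_k$, for which the least number of factors of length at most $4D+2$ tends to infinity. The injectivity radius of $N^h$ is bounded below on $N$. So, along a subsequence, the pointed manifolds $(N^h,x_k)$ converge geometrically \cite{CEG} and the loops $\ell_k$ converge uniformly. Fix a large $k$. For every $l\ge k$ there is then a map $B_N(x_k,7R)\to N^h$ that at most doubles lengths, takes $x_k$ to $x_l$, and takes $\ell_k$ to a loop homotopic to $\ell_l$. Apply these maps to the homotopy of $\ell_k$ found in Step 1. This writes every $\ell_l$ as a product of one and the same number of loops of length at most $4D+2$, a contradiction.
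\end{proof}

\subsection{Chains}

Let $Z\subset\Hyp$ consist of $\Gamma o$ and all lifts of the integer points $\gamma(n)$ of the chosen rays. Let $Z_n$ be the set of points of $Z$ of height at most $n$, so that $Z_0=\Gamma o$. By \eqref{log},
\begin{equation}\label{square}
\delta(z)\le 2/n^2\qquad\text{if $z\in Z$ has height $n\ge1$.}
\end{equation}
An {\bf $L$-chain} is a finite sequence in which consecutive points are at hyperbolic distance at most $L$.

\begin{lemma}\label{ac}
For every large $L$ there is $m'$ such that, for all $n$, any two points $z,z'\in Z_n$ with $d(z,z')\le L+2$ are joined by an $L$-chain in $Z_n$ with at most $m'$ terms.
\end{lemma}

\begin{proof}
Take $L\ge4D+2$ for every degenerate end, and large enough that the elements moving $o$ by at most $L$ generate $\Gamma$. By \eqref{log}, $d_N(z,z')\le R_0:=e^{(L+2)/2}$.

If the height $t$ of $z$ is large, then $z$ and $z'$ lie over points $\gamma(t)$ and $\gamma(t')$ of the same ray, with $|t-t'|\le R_0$. Slide $z'$ along a lift of $\gamma$, one unit at a time, to a point $z''$ over $\gamma(t)$. Then $z$ and $z''$ are joined by a lift of a loop in $N$ of length at most $2R_0$. By Lemma \ref{loops}(2), they are joined by an $L$-chain in $\Gamma z$ with boundedly many terms.

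The pairs that remain fall into finitely many $\Gamma$-orbits. Each is joined by an $L$-chain that descends to $\Gamma o$, travels in $\Gamma o$, and climbs back.
\end{proof}

\section{Construction of Edge Paths}\label{constr}

\subsection{Pushing a Geodesic Down}

\begin{prop}\label{paths}
Fix a finite generating set of $\Gamma$. There is a function $\epsilon:\Gamma\to[0,\infty)$, tending to $0$ at infinity, with the following property. Every $a\in\Gamma$ is joined to $1$ by an edge path in the Cayley graph all of whose vertices $g$ satisfy
\[
|go-ao|\le\epsilon(g).
\]
\end{prop}

\begin{proof}
All constants below are independent of $a$.

\smallskip\noindent
{\bf Step 1:} {\it A first chain.} Let $\beta$ be the radius $[o,ao]$, with each segment $[p,q]$ crossing a horoball replaced by the straight segment from $p$ to $q$ on the horosphere. We claim that
\[
|w-ao|\le4\sqrt{\delta(w)}\qquad(w\in\beta).
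\]
On the radius we even have $|w-ao|\le\delta(w)$. Suppose $w$ lies on a horosphere based at $\zeta$, between the entry point $p$ and the exit point $q$. The function $\cosh d(o,\cdot)$ is convex for the flat structure of the horosphere, so $\delta(q)\le\delta(w)$. Now use $|w-ao|\le|w-\zeta|+|\zeta-q|+\delta(q)$ and Lemma \ref{ball}(3).

The radius stays a bounded distance from the convex hull of the limit set. So, after enlarging $K$, its part in $\widetilde N$ projects into the union $K^+$ of $K$ and the degenerate ends. The preimage of $K^+$ meets each horosphere in a set at bounded Hausdorff distance from a line, a half-plane or the whole plane. These are convex. Hence all of $\beta$ stays a bounded distance from the preimage of $K^+$, and so from $Z$ by Lemma \ref{loops}(1).

Fix $L$ large. Moving points of $\beta$ to nearby points of $Z$ and using Lemma \ref{ball}(1), we obtain an $L$-chain in $Z$ from $o$ to $ao$ whose points satisfy
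\begin{equation}\label{first}
|w-ao|\le C\sqrt{\delta(w)}.
\end{equation}
It lies in some $Z_k$. Call it $\sigma_k$.

\smallskip\noindent
{\bf Step 2:} {\it Lowering the chain.} Suppose $\sigma_n$ is an $L$-chain in $Z_n$ from $o$ to $ao$, with $n\ge1$. Slide each of its points of height $n$ one unit down its ray. The gaps next to these points now have length at most $L+2$, and we fill them using Lemma \ref{ac}. The result is an $L$-chain $\sigma_{n-1}$ in $Z_{n-1}$. Each of its points either belongs to $\sigma_n$ or is within $c=m'L+1$ of a point of $\sigma_n$ of height $n$. Repeating this, we reach an $L$-chain $\sigma_0$ in $\Gamma o$.

\smallskip\noindent
{\bf Step 3:} {\it The estimate.} Trace a point $z_0\in\sigma_0$ back through points $z_n\in\sigma_n$. For each $n\ge1$, either $z_n=z_{n-1}$, or $z_n$ has height $n$ and $d(z_n,z_{n-1})\le c$. In particular $\delta(z_n)\le e^{cn}\delta(z_0)$. By Lemma \ref{ball}(1) and \eqref{square},
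\[
|z_0-z_k|\le\eta(z_0):=e^c\sum_{n\ge1}\min\bigl\{2n^{-2},\ e^{cn}\delta(z_0)\bigr\}.
\]
By dominated convergence, $\eta(z_0)\to0$ as $\delta(z_0)\to0$. Applying \eqref{first} to $z_k$ gives
\[
|z_0-ao|\le\eta(z_0)+C\sqrt{\delta(z_0)+\eta(z_0)}.
\]
The right side depends only on $z_0$ and tends to $0$ at infinity. Finally, join consecutive points of $\sigma_0$ by edge paths of bounded length. By Lemma \ref{ball}(1), the new vertices satisfy an estimate of the same kind.
\end{proof}

\subsection{Surface Groups}

\begin{theorem}\label{surface}
If $\Gamma$ is a surface group of bounded geometry, then $g\mapsto go$ extends continuously to $\Gamma\cup\partial\Gamma$.
\end{theorem}

\begin{proof}
Let $\xi\in\partial\Gamma$. We shall find neighborhoods $U_k$ of $\xi$ and sets $A_k\subset\Gamma$ such that:
\begin{itemize}
\item every edge path from $1$ to $U_k\cap\Gamma$ meets $A_k$;
\item $A_k$ eventually misses each finite set, and $\diam(A_ko)\to0$.
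\end{itemize}
This suffices, since Proposition \ref{paths} then gives
\[
\diam\bigl((U_k\cap\Gamma)o\bigr)\le\diam(A_ko)+2\sup_{A_k}\epsilon\longrightarrow0 .
\]

{\bf Case (a):} $S$ has boundary. Use a free basis, so that the Cayley graph is a tree. Let $A_k$ be the $k$-th vertex of the ray from $1$ to $\xi$, and let $U_k$ be everything beyond it.

{\bf Case (b):} $S$ is closed. Write $S={\mathbb H}^2/\Gamma$. Choose a primitive closed geodesic that cuts $S$ into disks and is not parabolic in $N^h$. This is possible because there are infinitely many filling geodesics and only finitely many cusps. Let $\alpha\subset{\mathbb H}^2$ be a lift, and let $\alpha^*$ be the axis in $\Hyp$ of its stabilizer.

Pick $b\in{\mathbb H}^2$ off all the lifts. The ray $[b,\xi)$ crosses infinitely many distinct lifts $g_k\alpha$. Let $U_k$ be the neighborhood of $\xi$ given by the open half-plane beyond $g_k\alpha$. Let $A_k$ be the set of $g$ for which $gb$ is within $r$ of $g_k\alpha$, where $r$ is the largest displacement of $b$ by a generator. The first property is clear.

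The set $g_k^{-1}A_k$ is independent of $k$, and is a finite union of orbits of the stabilizer of $\alpha$. So $A_ko$ lies within a fixed distance of $g_k\alpha^*$. These axes are distinct lifts of one closed geodesic of $N^h$, so they leave every compact set. Lemma \ref{ball}(1),(2) gives the second property.
\end{proof}

\begin{cor}\label{uc}
Suppose that the group $\Gamma$ of Theorem \ref{surface} also acts as a geometrically finite Kleinian group, with the same parabolic elements, on a second ball with center $y_0$. Then $gy_0\mapsto go$ is uniformly continuous for the Euclidean metrics.
\end{cor}

\begin{proof}
By Theorem \ref{gf}(1), the closure of $\Gamma y_0$ is the quotient of $\Gamma\cup\partial\Gamma$ that identifies the pairs $h^{\pm\infty}$ with $h$ parabolic. The map of Theorem \ref{surface} sends both points of such a pair to the fixed point of $h$. So it descends to a continuous map on this compact quotient.
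\end{proof}

\section{Proof of Main Theorem}\label{proof}

We return to $N^h\in H(M,P)$, with core $K$ as in Theorem \ref{tame}.

\smallskip\noindent
{\bf Summary of Notation:}
\begin{itemize}
\item $G=\pi_1(M)$ acts on the ball $\widetilde{N^h}$, with center $o$.
\item A {\bf region} of $\widetilde{N^h}$ is the closure of one of the chosen horoballs, or a component of the preimage of an end.
\item $\mathcal H$ is the finite family consisting of the trivial group and the stabilizer of one region from each $G$-orbit. Its non-trivial members are {\bf cusp groups} and {\bf end groups}. A {\bf coset} means a set $gH$ with $H\in\mathcal H$.
\item $d_e$ is the word metric on $G$ for a finite generating set together with all elements of all $H\in\mathcal H$. We write $\|g\|=d_e(1,g)$.
\item $Y=\widetilde{M_{gf}}$ is a convex subset of a second ball. Removing its horoballs leaves a set $Y_0$ with $Y_0/G$ compact. The center of this ball is $y_0\in Y_0$.
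\end{itemize}

Each end group is a surface group of bounded geometry. If there is one, then both actions of $G$ have infinite covolume. By Theorem \ref{cover}, each end group is then geometrically finite in the second ball, so Corollary \ref{uc} applies to it.

\subsection{Cosets are Small}

Choose a retraction $N^h\to K$ that sends each end and each closed cusp onto its intersection with $K$. Lift it to $\pi:\Hyp\to\widetilde K$. Define $\phi:\Hyp\to G$ equivariantly, by letting $\phi(x)o$ be an orbit point nearest to $\pi(x)$. Then $\phi(go)=g$, and $\phi$ takes finitely many values on each compact set.

\begin{lemma}\label{lip}
The images of regions under $\phi$ are uniformly $d_e$-bounded, and $d_e(\phi(x),\phi(x'))\le Cd(x,x')+C$ for all $x,x'$.
\end{lemma}

\begin{proof}
The image of a region under $\pi$ is compact modulo the stabilizer of the region. This gives the first claim. For the second, consider a geodesic segment of length at most $1$. If it meets $\widetilde K$, it lies in a translate of a fixed compact set. If not, then since it meets at most one horoball, it is a union of at most three segments, each lying in a single region. In both cases its image under $\phi$ is uniformly $d_e$-bounded.
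\end{proof}

\begin{lemma}\label{small}
Every coset satisfies $\diam(gHo)\le Ce^{-\|g\|/C}$. For each $\eta>0$, only finitely many cosets have $\diam(gHo)>\eta$.
\end{lemma}

\begin{proof}
Let $J$ be the union of the geodesics joining points of $Ho$. We show that:
\begin{enumerate}
\item[(i)] $\|\phi\|$ is bounded on $J$;
\item[(ii)] for each $r$, the points of $Go$ within $r$ of $J$ form finitely many $H$-orbits.
\end{enumerate}
By (i) and Lemma \ref{lip}, $\|g\|\le Cd(o,gJ)+C$. By (ii), only finitely many cosets $gH$ have $d(o,gJ)\le r$. Both claims then follow from Lemma \ref{ball}(2).

There is nothing to prove for the trivial group. For a cusp group, $J$ lies in a bounded neighborhood of a horoball. So (i) follows from Lemma \ref{lip}, and (ii) from the local finiteness of the horoballs.

Let $H$ be an end group. Define the cusps of $\Hyp/H$ using the horoballs already chosen for $G$, and let $N_H$ be their complement. Then $\widetilde N$ projects into $N_H$. Choose the core $K_H\subset N_H$ so large that the geometrically finite ends miss the image of $J$, and the degenerate ends miss the image of $Go$. The first is possible because $J$ projects into a bounded neighborhood of the convex core. The second is possible by Theorem \ref{cover}.

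The points in (ii) project into a bounded neighborhood of the convex core, outside the cusps and the degenerate ends. So they project into a compact set, which proves (ii).

For (i), let $x\in J\cap\widetilde N$. Join $x$ to $\pi(x)$ within a lift of an end (if $x\notin\widetilde K$), and continue to a point of $Go$ by a path of bounded length in $\widetilde K$. By Lemma \ref{lip}, $\phi$ varies by a bounded amount along the resulting path. Its projection to $N_H$ starts in $K_H$ or in a degenerate end, and does not finish in a degenerate end. So it meets $K_H$. The preimage of $K_H$ is the $H$-orbit of a compact set, so $\|\phi\|$ is bounded there. Hence $\|\phi(x)\|$ is bounded. Every other point of $J$ shares a closed horoball with such a point $x$, so (i) follows.
\end{proof}

\subsection{Subdividing a Geodesic}

For $y,y'\in Y_0$, define $d_e(y,y')$ and $\|y\|$ by replacing each point with a chosen nearest point of $Gy_0$. We need one fact about the action on $Y$.

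\smallskip\noindent
$(*)$ {\it For each $H\in\mathcal H$ and each $r$, the points of $Y_0$ within $r$ of a geodesic joining two points of $Hy_0$ lie in a bounded neighborhood of $Hy_0$.}

\smallskip\noindent
For an end group, these points project into the thick part of a bounded neighborhood of its convex core. That set is compact by geometric finiteness. For a cusp group, they lie in the part of $Y_0$ within a bounded distance of its horoball. The group acts cocompactly on that set, since $Y_0/G$ is compact and the horoballs are locally finite.

Fix a constant $c$, large enough for the next proof. A pair of points of $Y_0$ is a {\bf step} if both lie within $c$ of $gHy_0$ for a single coset $gH$.

\begin{lemma}\label{steps}
Any $y,y'\in Y_0$ are joined by a sequence of at most $2d_e(y,y')+3$ steps through points of $[y,y']\cap Y_0$.
\end{lemma}

\begin{proof}
Put $k=d_e(y,y')$. Join $y$ to $y'$ by a broken geodesic with $k+2$ edges, each of which has bounded length or joins two points of one set $gHy_0$. The nearest point projections of the edges to $[y,y']$ are $k+2$ intervals covering $[y,y']$. By thinness of quadrilaterals, each interval has bounded length or lies in a bounded neighborhood of its edge. So any two points of $Y_0$ in the same interval form a step: use the trivial subgroup for intervals of bounded length, and $(*)$ for the others.

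Partition $[y,y']$ into at most $k+2$ segments, each contained in one of these intervals. If a division point lies in a horoball, replace it by the points where $[y,y']$ enters and leaves that horoball. These two points form a step for a cusp group. Any other two consecutive points of the new partition lie in a common interval.
\end{proof}

\begin{lemma}\label{cost}
There is a function $\omega$, with $\omega(R)\to0$ as $R\to\infty$, such that every step $(y,y')$ with $d(y_0,[y,y'])\ge R$ satisfies
\[
|i(y)-i(y')|\le\min\bigl\{\omega(R),\ Ce^{-\|y\|/C}\bigr\}.
\]
\end{lemma}

\begin{proof}
Choose $a,b$ in one coset $gH$ with $ay_0$ and $by_0$ within $c$ of $y$ and $y'$. By equivariance, $i(y)$ and $i(y')$ are a bounded distance from $ao$ and $bo$. Thus
\[
|i(y)-i(y')|\le C\delta(ao)+|ao-bo|+C\delta(bo).
\]
The numbers $\|a\|$, $\|b\|$ and $\|g\|$ differ from $\|y\|$ by a bounded amount. So the exponential bound follows from Lemmas \ref{lip} and \ref{small}.

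As $R\to\infty$, the elements $a,b$ leave every finite set, so $\delta(ao)$ and $\delta(bo)$ tend to $0$ uniformly. By Lemma \ref{ball} in the second ball, so does $|ay_0-by_0|$. Given $\eta>0$, Lemma \ref{small} shows that $|ao-bo|\le\eta$ unless $gH$ is one of finitely many cosets. On each of these, $ay_0\mapsto ao$ is uniformly continuous. For end groups this follows from Corollary \ref{uc}, and for cusp groups it holds because $Ho$ has only one accumulation point. Hence $|ao-bo|\le\eta$ for all steps once $R$ is large.
\end{proof}

\subsection{Summing the Steps}

\begin{theorem}\label{main}
Let $(M,P)$ be a pared manifold such that every component of $\partial_0M$ is incompressible. Let $N^h\in H(M,P)$ have bounded geometry, and let $M_{gf}$ be a geometrically finite structure on $(M,P)$. Then $i:\widetilde{M_{gf}}\to\widetilde{N^h}$ has a continuous extension $\hat i:\widehat{M_{gf}}\to\widehat{N^h}$, and the limit set of $N^h$ is locally connected.
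\end{theorem}

\begin{proof}
Let $\lambda=[y,y']\subset Y$ be a geodesic at distance at least $R$ from $y_0$. We claim that $|i(y)-i(y')|\to0$ as $R\to\infty$, uniformly in $\lambda$.

Suppose first that $y,y'\in Y_0$. Take a shortest sequence $y=p_0,\dots,p_l=y'$ in $\lambda\cap Y_0$ in which consecutive points form steps. By Lemma \ref{steps}, such a sequence exists and satisfies
\[
|j-k|\le2d_e(p_j,p_k)+3 .
\]
So at most $4n+4$ indices $j$ have $\|p_j\|=n$. By Lemma \ref{cost},
\[
|i(y)-i(y')|\le\sum_{n\ge0}(4n+4)\min\bigl\{\omega(R),\ Ce^{-n/C}\bigr\},
\]
and this tends to $0$ by dominated convergence.

In general $\lambda$ may begin or end with a segment lying in a horoball, or may lie in a horoball entirely. Since $i$ takes cusps into cusps, the endpoints of such a segment map into a bounded neighborhood of one horoball. Since $i$ is proper, their images leave every compact set as $R\to\infty$. By Lemma \ref{ball}(3), their Euclidean distance tends to $0$ uniformly. This proves the claim.

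If a sequence $y_k\in Y$ converges to a point at infinity, then the geodesics $[y_k,y_l]$ leave every compact set as $k,l\to\infty$. By the claim, $i(y_k)$ converges. As this holds for every such sequence, $i$ has a continuous extension $\hat i$.

Considering the orbit of $y_0$, we see that $\hat i$ maps the limit set $\Lambda_{gf}$ of $M_{gf}$ onto the limit set $\Lambda$ of $N^h$. Since $\partial_0M$ is incompressible, the complementary components of $\Lambda_{gf}$ are simply connected, and so $\Lambda_{gf}$ is connected. By Theorem \ref{gf}(2) it is locally connected. A continuous image in the sphere of a locally connected continuum is locally connected \cite{Wh}, so $\Lambda$ is locally connected.
\end{proof}

\section{Consequences}\label{conseq}

{\bf Reduction to surface groups.} Bounded geometry enters Section \ref{proof} only through Corollary \ref{uc}. So the conclusion of Theorem \ref{main} holds, whatever the geometry of $N^h$, as soon as $hy_0\mapsto ho$ is uniformly continuous on each end group. This is a version of the reduction theorems of \cite{Kl,DM} in which the lifts of the ends are not required to be relatively quasiconvex.

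\smallskip

{\bf Unbounded geometry.} For a surface group, the conclusion of Proposition \ref{paths} is equivalent to that of Theorem \ref{surface}. Indeed, if the orbit map extends continuously, then word geodesics have the stated property. By \cite{Mj14,DM}, it therefore holds without any hypothesis on the geometry. Our proof does need bounded geometry, in Lemma \ref{loops}.

\smallskip

{\bf Question:} Can Proposition \ref{paths} be proved for all surface groups without a model manifold?

\end{document}
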